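\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{{\cal A}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bT{{\mathbb T}}
\def\cp{\mathbb{C}P^{n-1}}
\def\ri{\mathrm{i}}
\def\rd{\mathrm{d}}
\def\reg{\mathrm{reg}}
\def\diag{\mathrm{diag}}
\def\SU{\mathrm{SU}}
\def\omfs{\omega_{\mathrm{FS}}}
\def\stw{\stackrel{\wedge}{,}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the classification of the compact\\[4pt]
trigonometric Ruijsenaars-Schneider systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The compact trigonometric Ruijsenaars-Schneider systems arise by reducing the
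quasi-Hamiltonian double of $\SU(n)$. Feh\'er and Kluck determined the couplings $y$ for
which the constraint admits only regular matrices, and proved that the reduced phase space
is then $\cp$. We give a short proof of these results. Its basis is a counting criterion
that holds also for multiple eigenvalues: a spectrum is allowed by the constraint precisely
if every half-open arc of length $2y$ contains $\lfloor ny/\pi\rfloor$ or
$\lfloor ny/\pi\rfloor+1$ eigenvalues. One half of the classification then follows from a
telescoping sum, and the other half from an explicit spectrum built from integer parts.
\end{abstract}

\section{Introduction}

The trigonometric many-body system of Ruijsenaars and Schneider \cite{RS} has real forms
with compact phase space. The first of these was constructed by Ruijsenaars \cite{R} for
couplings $0<y<\pi/n$, and was derived from quasi-Hamiltonian reduction by Feh\'er and
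Klim\v c\'\i k \cite{FK}. Feh\'er and Kluck \cite{FKl} extended the reduction to generic $y$
and found that the couplings fall into two types. The aim of this note is to give a simpler
proof of their main result, Theorems 12 and 13 of \cite{FKl}.

We begin by fixing the setting. Let $G:=\SU(n)$ with $n\geq 2$ act on $G\times G$ by
simultaneous conjugation. The moment map is $\mu(A,B):=ABA^{-1}B^{-1}$, and the 2-form
is\footnote{Here $\langle \phi\stw\psi\rangle(X,Y)=\langle\phi(X),\psi(Y)\rangle-
\langle\phi(Y),\psi(X)\rangle$. The factor $1/2$ follows \cite{FK}. Its absence in
\cite{FKl} is immaterial, since $\lambda$ is arbitrary.}
\begin{equation}
\omega:=\frac{\lambda}{2}\Bigl(\langle A^{-1}\rd A\stw \rd B B^{-1}\rangle
+\langle \rd A A^{-1}\stw B^{-1}\rd B\rangle
-\langle (AB)^{-1}\rd(AB)\stw (BA)^{-1}\rd(BA)\rangle\Bigr),
\label{omega}
\end{equation}
where $\lambda\neq0$ is real and $\langle X,Y\rangle:=-\frac12\mathrm{tr}(XY)$.
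The reduced phase space is
\begin{equation}
P:=\mu^{-1}(\mu_0)/G_{\mu_0},\qquad
\mu_0:=\diag\bigl(e^{2\ri y},\dots,e^{2\ri y},e^{-2(n-1)\ri y}\bigr).
\end{equation}
Throughout, $y$ is assumed to be \emph{admissible}, which means that
\begin{equation}
0<y<\pi\quad\hbox{and}\quad e^{2\ri \ell y}\neq1,\qquad \forall \ell=1,\dots,n.
\label{adm}
\end{equation}
It is of \emph{type (i)} if $\mu^{-1}(\mu_0)\subset G_\reg\times G_\reg$, where $G_\reg$
consists of the matrices with $n$ distinct eigenvalues, and of \emph{type (ii)} otherwise.

To describe spectra, put
\begin{equation}
E:=\{\xi\in\bR^n\mid \xi_1+\dots+\xi_n=\pi\},\qquad
\cA:=\{\xi\in E\mid \xi_j\geq0\ \ (\forall j)\},
\end{equation}
and let $\cA^\reg$ be the interior of the alcove $\cA$. We extend $\xi\in E$ periodically and
associate with it the sequence $(x_j)_{j\in\bZ}$ determined by
\begin{equation}
x_{j+1}-x_j=\xi_j,\qquad x_1+\dots+x_n=0,\qquad\hbox{so that}\quad x_{j+n}=x_j+\pi.
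\label{x}
\end{equation}
Every $B\in G$ is conjugate to $\delta(\xi):=\diag(e^{2\ri x_1},\dots,e^{2\ri x_n})$ for a
unique $\xi\in\cA$. The matrix $B$ is regular precisely if $\xi\in\cA^\reg$, and on $G_\reg$
both $\xi$ and (locally) a diagonalizing matrix depend smoothly on $B$.
The assignment $(A,B)\mapsto\xi$ descends to a map $\hat\beta\colon P\to\cA$, whose image
is denoted by $\cA_y$.

For every $p\in\{1,\dots,n-1\}$ coprime to $n$, define the integers $q$ and $m$ by
$pq=1+mn$ and $1\leq q\leq n-1$, and set
\begin{equation}
I_p:=\Bigl(\frac{p\pi}{n}-\frac{\pi}{nq},\ \frac{p\pi}{n}+\frac{\pi}{n(n-q)}\Bigr)
=\Bigl(\frac{m\pi}{q},\ \frac{(p-m)\pi}{n-q}\Bigr).
\label{Ip}
\end{equation}
The result of Feh\'er and Kluck says that \emph{$y$ is of type (i) if and only if it lies in
one of the intervals $I_p$, and that in these cases $\cA_y$ is a simplex in $\cA^\reg$ and
$P$ is isomorphic, as a Hamiltonian toric manifold, to $\cp$ with a multiple of the
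Fubini-Study form.}

The proof in \cite{FKl} first treats regular $B$, by analysing the signs of $n$
trigonometric products. It reaches non-regular $B$ through a denseness theorem, which rests on
real analyticity and the principal orbit type theorem. The simplex is obtained from the
Minkowski-Weyl theorem and a calculation of vertices, and the type (ii) couplings require
separate constructions at the ends of the intervals $I_p$ and near the points $p\pi/n$ with
$\gcd(p,n)>1$. The later works known to us take the classification as their input.
Feh\'er and G\"orbe \cite{FG} constructed the type (i) systems directly on $\cp$ and found the
scale of the symplectic form, and G\"orbe and Halln\"as \cite{GH} quantized them.
Feh\'er and Dullin \cite{FD} restated the classification in terms of Farey sequences and
described the fibres of $\hat\beta$ in the type (ii) cases.

We keep the first and the last step of \cite{FK,FKl}, namely the comparison of characteristic
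polynomials and the appeal to Delzant's theorem, and replace the steps in between.
Counting the eigenvalues in a moving arc yields all of $\cA_y$ at once, so no denseness
argument is needed. A single identity then settles both halves of every interval $I_p$, without
finding any vertex, and a single formula produces a multiple eigenvalue in all other cases.

Only two substantial results are quoted. Both are general, and both are also used in \cite{FKl}.
\begin{itemize}
\item[(Q)] \emph{Quasi-Hamiltonian reduction} \cite{AMM}. If $\mu^{-1}(\mu_0)$ is non-empty and
the stabilizer of each of its points is the centre of $G$, then $\mu_0$ is a regular value of
$\mu$, the quotient $P$ is a manifold of dimension $\dim G-\dim G_{\mu_0}$, and the restriction
of $\omega$ to $\mu^{-1}(\mu_0)$ descends to a symplectic form on $P$.
\item[(D)] \emph{Delzant's theorem} \cite{De}. If two compact connected symplectic manifolds of
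dimension $2d$ carry effective Hamiltonian $\bT^d$-actions whose moment maps have the same
image, then there is an equivariant symplectomorphism between them that intertwines the moment maps.
\end{itemize}

Section 2 contains the counting criterion and the facts needed about the torus action.
The classification is proved in Section 3, as Theorems \ref{thm:i} and \ref{thm:ii}.
Section 4 is a brief conclusion.

\section{Results valid for every admissible coupling}

Let $k\in\{0,\dots,n-1\}$ be the integer for which
\begin{equation}
k\pi/n<y<(k+1)\pi/n.
\label{k}
\end{equation}
The conjugates of $\mu_0$ are the matrices
\begin{equation}
\mu_v:=e^{2\ri y}\bigl(\mathbf{1}_n+(e^{-2\ri ny}-1)vv^\dagger\bigr),\qquad v\in\bC^n,\quad |v|=1.
\end{equation}
Thus the points of $P$ correspond to the $G$-orbits of the pairs whose commutator is some
$\mu_v$. Every point of $\hat\beta^{-1}(\xi)$ is represented by a pair $(A,\delta)$ with
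$\delta=\delta(\xi)$ and
\begin{equation}
A\delta A^{-1}=\mu_v\delta.
\label{con}
\end{equation}

\subsection{The spectra allowed by the constraint}

The next lemma is an instance of the classical interlacing of eigenvalues under unitary
perturbations of rank one (see e.g.\ \cite{Si}), and the function $N$ in its proof is
essentially Krein's spectral shift function. Equation (\ref{key}) is a real form of an
identity used in \cite{FK,FKl,FD}.

\begin{lemma}\label{lem:count}
A point $\xi\in\cA$ belongs to $\cA_y$ if and only if
\begin{equation}
x_{j+k}\leq x_j+y\leq x_{j+k+1},\qquad\forall j\in\bZ.
\label{ineq}
\end{equation}
\end{lemma}

\begin{proof}
For given $v$, equation (\ref{con}) has a solution $A\in G$ precisely if the unitary matrices
$\delta$ and $\mu_v\delta$ have the same characteristic polynomial. Evaluate $\det(z-\delta)$ and
$\det(z-\mu_v\delta)$ at $z=e^{2\ri(t+y)}$ and divide both by $e^{\ri ny}\det(e^{2\ri t}-\delta)$.
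Using $\det(\mathbf{1}_n+vw^\dagger)=1+w^\dagger v$ and
$2\ri/(e^{2\ri\theta}-1)=\cot\theta-\ri$, their equality becomes the identity
\begin{equation}
R(t):=\prod_{j=1}^n\frac{\sin(t+y-x_j)}{\sin(t-x_j)}
=\cos ny+\sin ny\sum_{j=1}^n|v_j|^2\cot(t-x_j).
\label{key}
\end{equation}
Hence $\xi\in\cA_y$ if and only if (\ref{key}) holds for some unit vector $v$.

Consider the $\pi$-periodic, right-continuous step function
\begin{equation}
N(t):=\#\{j\in\bZ\mid t<x_j\leq t+y\},
\end{equation}
whose mean value is $ny/\pi$. Its jump at $t$ is
$\#\{j\mid x_j=t+y\}-\#\{j\mid x_j=t\}$, which is the order of $R$ at $t$, poles being counted
negatively. For generic $t$ the sign of $R(t)$ is $(-1)^{N(t)}$, because the $j$-th factor is
negative exactly when $(t,t+y)$ meets $x_j+\pi\bZ$. Moreover, $N$ takes a value below $k$
precisely if $x_j+y<x_{j+k}$ for some $j$, and a value above $k+1$ precisely if
$x_{j+k+1}<x_j+y$ for some $j$. So (\ref{ineq}) says that $N$ takes only the values $k$ and $k+1$.

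Suppose that (\ref{key}) holds. Its right-hand side has at least one pole per period, and all
its poles are simple. Between consecutive poles it runs through $\bR$ with non-vanishing
derivative. Thus simple zeros and simple poles alternate, and $N$ takes just two consecutive
values. By (\ref{k}) and the mean value of $N$, these are $k$ and $k+1$.

Conversely, suppose that $N$ takes only these values. Then every pole of $R$ is simple, and
$N=k$ immediately to its right. Hence every residue has the sign $(-1)^k$, which is the sign of
$\sin ny$. Since $R$ is a rational function of $e^{2\ri t}$ that tends to $e^{\mp\ri ny}$ as
$t\to\pm\ri\infty$, it has a partial fraction expansion
\begin{equation}
R(t)=r_0+\sum_{j=1}^n r_j\cot(t-x_j)\quad\hbox{with}\quad r_j/\sin ny\geq0,\quad j=1,\dots,n.
\end{equation}
(If several of the $x_j$ agree modulo $\pi$, assign the residue to one of them.)
The two limits give $r_0=\cos ny$ and $r_1+\dots+r_n=\sin ny$. Therefore (\ref{key}) holds
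for the unit vector with components $v_j:=\sqrt{r_j/\sin ny}$.
\end{proof}

In particular, $\cA_y$ is convex and contains the point $\xi^*:=(\pi/n,\dots,\pi/n)$.

\subsection{Recall of the torus action}

Let $T<G$ be the diagonal torus. For regular $B=g^{-1}\delta(\xi)g$ and $\varrho\in T$, define
\begin{equation}
\varrho\cdot(A,B):=(Ag^{-1}\varrho g,\,B).
\label{act}
\end{equation}
This does not depend on the choice of $g$, preserves $\mu$ and commutes with conjugations.
It is the action by Goldman flows \cite{Go} employed in \cite{FK,FKl}. The following facts
are known from these papers, and we prove them for completeness.

\begin{lemma}\label{lem:torus}
The space $P$ is a compact symplectic manifold of dimension $2(n-1)$. If
$\cA_y\subset\cA^\reg$, then $P$ is connected and (\ref{act}) induces an effective action of $T$
on $P$. For $h\in\bR^n$ with $\sum_j h_j=0$, the subgroup $\exp(\ri\tau\,\diag(h))$ acts by the
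Hamiltonian flow of $\lambda\sum_{j=1}^n h_jx_j$.
\end{lemma}

\begin{proof}
Suppose that a non-scalar $\eta\in G$ fixes $(A,B)\in\mu^{-1}(\mu_0)$. It commutes with
$\mu_0$, so the last basis vector of $\bC^n$ is an eigenvector of $\eta$. Choose an eigenspace
$V$ of $\eta$ orthogonal to this vector. Since $A$ and $B$ preserve $V$, we get
$1=\det(\mu_0|_V)=e^{2\ri y\dim V}$, contrary to (\ref{adm}). The first claim now follows from
(Q), as $\dim G_{\mu_0}=(n-1)^2$.

Assume that $\cA_y\subset\cA^\reg$, and represent a point of $\hat\beta^{-1}(\xi)$ as in
(\ref{con}). The residues in (\ref{key}) determine the $|v_j|$, and a diagonal conjugation makes
all $v_j$ non-negative. Then (\ref{con}) determines $A$ up to right multiplication by $T$.
So every fibre of $\hat\beta$ is a single $T$-orbit, and is connected. Since $P$ is compact and
$\cA_y$ is connected, $P$ is connected.

For $\xi=\xi^*$ the function $R$ has a pole at every $x_j$, because $y\notin\frac{\pi}{n}\bZ$.
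Hence no $v_j$ vanishes. A matrix that conjugates $(A,\delta)$ into $(A\varrho,\delta)$ is
diagonal and commutes with $\mu_v$. It therefore has $v$ as an eigenvector and must be scalar.
This forces $\varrho=\mathbf{1}_n$, so the action is effective.

Finally, the subgroup in question is generated by the vector field $X=(AH,0)$, where
$H:=\ri g^{-1}\diag(h)g$ commutes with $B$. The forms $A^{-1}\rd A$, $(AB)^{-1}\rd(AB)$ and
$(BA)^{-1}\rd(BA)$ all take the value $H$ on $X$. Writing $\vartheta:=B^{-1}\rd B$, the three
terms in (\ref{omega}) contract with $X$ to $\langle H,\vartheta\rangle$,
$\langle AHA^{-1},\vartheta\rangle$ and $\langle H-AHA^{-1},\vartheta\rangle$, respectively.
As the diagonal part of $g\vartheta g^{-1}$ is $2\ri\,\diag(\rd x_1,\dots,\rd x_n)$, we obtain
$\iota_X\omega=\lambda\langle H,\vartheta\rangle=\lambda\sum_j h_j\,\rd x_j$.
\end{proof}

\section{The two types of coupling parameter}

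Suppose first that $y\in I_p$. Following \cite{FG}, introduce on $E$ the functions
\begin{equation}
s_j:=x_{j+p}-x_j-y,\qquad\hbox{which satisfy}\quad s_{j+n}=s_j,\quad
s_1+\dots+s_n=M:=p\pi-ny\neq0.
\end{equation}
Since $x_{j+pq}=x_{j+1}+m\pi$, a telescoping sum gives
\begin{equation}
\xi_j=(qy-m\pi)+s_j+s_{j+p}+\dots+s_{j+(q-1)p}.
\label{tel}
\end{equation}
The linear part of this identity served in \cite[Lemma 8]{FKl} to prove that a polyhedron is
bounded. Here it yields the whole description of $\cA_y$.

\begin{lemma}\label{lem:simplex}
If $y\in I_p$, then $\cA_y=\{\xi\in E\mid Ms_j\geq0\ \ (\forall j)\}$, and this set is an
$(n-1)$-dimensional simplex contained in $\cA^\reg$.
\end{lemma}

\begin{proof}
By (\ref{tel}), the affine map $\xi\mapsto(s_1,\dots,s_n)$ from $E$ to the hyperplane
$\sum_j s_j=M$ is injective, hence bijective. So the stated set is a simplex.
By (\ref{Ip}) we have $k=p-1$ if $M>0$, and $k=p$ if $M<0$. In both cases the conditions
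$Ms_j\geq0$ form one of the two families of inequalities in (\ref{ineq}). Thus the simplex contains $\cA_y$.

Now take $\xi$ in the simplex. Any sum of $s_\ell$ with indices distinct modulo $n$ lies between
$0$ and $M$. Adding $qy-m\pi$ to it gives a number between
\begin{equation}
qy-m\pi\qquad\hbox{and}\qquad qy-m\pi+M=(p-m)\pi-(n-q)y,
\label{ends}
\end{equation}
and $y\in I_p$ means exactly that these two bounds are positive. According to (\ref{tel}), each of
\begin{equation}
\xi_j,\qquad \xi_j-s_j=x_{j+1}+y-x_{j+p},\qquad \xi_j+s_{j-p}=x_{j+1}-x_{j-p}-y
\end{equation}
is such a number, the sums having $q$, $q-1$ and $q+1\leq n$ terms. Hence $\xi\in\cA^\reg$ and
$x_{j+p-1}<x_j+y<x_{j+p+1}$ for all $j$. This includes the other family in (\ref{ineq}), so
$\xi\in\cA_y$ by Lemma \ref{lem:count}.
\end{proof}

For $c>0$ we realize $(\cp,c\,\omfs)$ as the quotient of the sphere $\sum_j|u_j|^2=c$ in $\bC^n$ by
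$\mathrm{U}(1)$, with the form induced by $\ri\sum_j\rd\bar u_j\wedge\rd u_j$. Rotating the phases
of $u_1,\dots,u_{n-1}$ gives an effective $\bT^{n-1}$-action with moment map
$(|u_1|^2,\dots,|u_{n-1}|^2)$, whose image is
\begin{equation}
\Delta_c:=\{J\in\bR^{n-1}\mid J_j\geq0\ \ (\forall j),\quad J_1+\dots+J_{n-1}\leq c\}.
\end{equation}
We can now prove the two halves of the classification.

\begin{theorem}\label{thm:i}
Every admissible $y\in I_p$ is of type (i), and $\cA_y$ is a simplex in $\cA^\reg$.
As a Hamiltonian toric manifold, $P$ is isomorphic to $(\cp,c\,\omfs)$ with
$c=|\lambda(p\pi-ny)|$, in such a way that $|\lambda s_j|$ corresponds to $|u_j|^2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:simplex}, $B$ is regular for all $(A,B)\in\mu^{-1}(\mu_0)$. So is $A$,
because $(B^{-1},BAB^{-1})$ has the same commutator as $(A,B)$.

Let $e_j$ be the standard basis of $\bR^n$, with indices read modulo $n$, and let $\epsilon$ be
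the sign of $\lambda M$. The vectors $\epsilon(e_{j+p}-e_j)$, $j=1,\dots,n-1$, form a basis of
the lattice $\{h\in\bZ^n\mid\sum_j h_j=0\}$, as was also used in \cite{GH}. Indeed, up to sign they are
the successive differences of $e_p,e_{2p},\dots,e_{np}$, which is a reordering of the standard basis.
They therefore identify $T$ with $\bT^{n-1}$. By Lemma \ref{lem:torus}, $P$ is then a compact
connected toric manifold whose moment map has the components $\epsilon\lambda s_j=|\lambda s_j|$,
$j=1,\dots,n-1$. By Lemma \ref{lem:simplex} its image is $\Delta_c$, and (D) completes the proof.
\end{proof}

\begin{theorem}\label{thm:ii}
If the admissible value $y$ lies in none of the intervals $I_p$, then $\cA_y$ meets $\partial\cA$.
Thus $y$ is of type (ii).
\end{theorem}

\begin{proof}
There are fractions with denominators $1\leq b,b'<n$ such that
\begin{equation}
\frac kn\leq\frac ab\leq\frac y\pi\leq\frac{a'}{b'}\leq\frac{k+1}{n}.
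\end{equation}
Indeed, if $\gcd(k,n)>1$, let $a/b$ be $k/n$ in lowest terms. Otherwise $I_k$ is defined and does
not contain $y$, and we let $\pi a/b$ be its right endpoint (\ref{Ip}). Likewise, either $a'/b'$
is $(k+1)/n$ in lowest terms or $\pi a'/b'$ is the left endpoint of $I_{k+1}$.

Consider the non-decreasing sequence
\begin{equation}
x_j:=\frac{\pi}{b}\Bigl\lfloor\frac{jb}{n}\Bigr\rfloor,\qquad j\in\bZ.
\label{floor}
\end{equation}
It satisfies $x_{j+n}=x_j+\pi$, and $x_0=x_1$ because $b<n$. Taking integer parts in
\begin{equation}
\frac{(j+k)b}{n}\leq\frac{jb}{n}+a\leq\frac{(j+k+1)b}{n}
\end{equation}
shows that it obeys (\ref{ineq}) with $\pi a/b$ in place of $y$. The same construction applies to
$a'/b'$. All the listed properties are preserved under convex combinations of the pairs
(sequence, coupling). Hence a convex combination of the two sequences obeys (\ref{ineq}) for $y$
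itself and has $x_0=x_1$. Its differences $\xi_j=x_{j+1}-x_j$ define a point of $\cA$ with
$\xi_n=\xi_0=0$, which lies in $\cA_y$ by Lemma \ref{lem:count}.
\end{proof}

\begin{remark}
Interpolation in $y$ was already used in \cite[Lemma 14]{FKl}. The sequences (\ref{floor}) are
familiar from the theory of mechanical words \cite[Chapter 2]{Lo}. For $n=4$ and $\pi/3<y<\pi/2$
the fractions are $1/3$ and $1/2$, and the construction gives $\xi=(y,\pi-2y,y,0)$, one of the
singular vertices exhibited in \cite{FKl}. In the type (i) cases the vertices of $\cA_y$ can be
read off from (\ref{tel}). At a vertex one $s_j$ equals $M$ and the others vanish, so the
components of $\xi$ are the two numbers (\ref{ends}), taken $n-q$ and $q$ times.
\end{remark}

\section{Conclusion}

Theorems \ref{thm:i} and \ref{thm:ii} give Theorems 12 and 13 of \cite{FKl} for all $n\geq2$ and
all admissible $y$, together with the toric equivalence and the scale of the Fubini-Study form
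found in \cite{FG}. The argument also shows where the intervals $I_p$ come from. Inside $I_p$,
every gap $\xi_j$ is bounded below by the smaller of the two numbers (\ref{ends}), and these vanish
at the two ends of $I_p$. Outside these intervals, $y/\pi$ is enclosed within $[k/n,(k+1)/n]$
by two fractions with denominators below $n$. Such a denominator $b$ allows one to spread the
$n$ eigenvalues as evenly as possible over only $b$ equally spaced sites, so that two of them coincide.

\end{document}
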